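\documentclass[11pt]{amsart}
\usepackage[parfill]{parskip}
\usepackage{fullpage}
\usepackage{amssymb}

\newcommand{\F}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\lplus}{\mathfrak h}
\newcommand{\hairy}{\mathcal H}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cF}{\mathcal F}
\newcommand{\cN}{\mathcal N}
\newcommand{\cS}{\mathcal S}
\newcommand{\Sym}{\mathfrak S}
\newcommand{\ext}{\bigwedge\nolimits}
\newcommand{\SF}[1]{\mathbb S_{#1}}
\newcommand{\sy}[3]{\langle #1,#2\,|\,#3\rangle}
\DeclareMathOperator{\Out}{Out}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\IO}{IO}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SP}{Sp}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}

\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
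\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\theoremstyle{remark}
\newtheorem*{example}{Example}

\title{Hairy graph homology in rank three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The hairy graph homology of the Lie operad is known for graphs of rank one and two. We compute it for graphs of rank three, in every dimension and for any number of hairs. This amounts to finding $H^*(\Out(F_3);\SF\lambda H)$ for all partitions $\lambda$, where $H=H^1(F_3)$. For $|\lambda|$ even we show that this is the cohomology of $\SL_3(\Z)$, which is known apart from its cuspidal part in self-dual weights. For $|\lambda|$ odd we give closed formulas. Up to even powers of the determinant there is exactly one odd weight with non-zero $H^1$ and there are exactly two with non-zero $H^2$, and the dimensions of $H^3$ have an explicit rational generating function.

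As a consequence we determine the odd degree, rank three part of the abelianization of the Lie algebra of symplectic derivations, a problem left open by Conant. We also identify the second rational homology of the Torelli subgroup of $\Out(F_3)$ with a module induced from a character of $\GL_2(\Z)$.
\end{abstract}
\maketitle

\section{Introduction}

Kontsevich \cite{Ko} discovered that the rational cohomology of the groups $\Out(F_n)$ can be read off from the symplectic invariants in the homology of a Lie algebra $\lplus$, consisting of the positive degree symplectic derivations of a free Lie algebra. To reach the rest of $H_*(\lplus)$, Conant, Kassabov and Vogtmann introduced the hairy graph complex $\hairy$ in \cite{CKV1}. In \cite{CKV2} they proved that $H_*(\hairy)$ determines $H_*(\lplus)$ stably as a symplectic module, and showed how to assemble hairy classes into classes for $\Out(F_n)$.

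The connected part of $\hairy$ splits according to the rank of the fundamental group. The homology in rank one was computed in \cite{CKV2} as a dihedral homology, and the homology in rank two was computed by Conant, Hatcher, Kassabov and Vogtmann \cite{CHKV} in terms of modular forms. In rank three the problem comes down to finding $H^i(\Out(F_3);\SF\lambda H)$ for $i\le 3$, where $H=H^1(F_3)$, and only parts of the answer were known. Conant \cite{C} showed by comparing presentations that for $|\lambda|$ even the group $H^3$ agrees with that of $\GL_3(\Z)$. For $|\lambda|$ odd he found classes in $H^3$ by computer. He asked for a conceptual proof of the first fact and for an explanation of the odd classes. There are also formulas for Euler characteristics \cite{BV} and machine calculations for small numbers of hairs \cite{BW,GVW}.

In this paper we carry out the rank three calculation; the main result is Theorem~\ref{thm:main}. For $|\lambda|$ even we extend Conant's isomorphism to all dimensions. The answer can then be read from \cite{BHHM}. It is explicit except when $\lambda_1-\lambda_2=\lambda_2-\lambda_3$, where it involves the dimension of the cuspidal cohomology of $\SL_3(\Z)$, a number which we do not determine. For $|\lambda|$ odd the cohomology of $\GL_3(\Z)$ vanishes, and here our answer is entirely explicit. Up to adding multiples of $(2,2,2)$, the group $H^1$ is non-zero only for $\lambda=(3,1,1)$ and the group $H^2$ only for $\lambda=(5,2,0)$ and $(6,2,1)$. The dimension of $H^3$ is given by a closed formula with leading term $\frac1{24}\dim \SF\lambda H$. The resulting descriptions of rank three hairy graph homology and of the rank three part of $H_1(\lplus)$ are Theorem~\ref{thm:hairy} and Corollary~\ref{cor:ab}.

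The calculation rests on an exact sequence (Theorem~\ref{thm:sequence}) relating $\Out(F_3)$ to $\SL_3(\Z)$ and $\GL_2(\Z)$. Its proof shows that the second homology of the kernel $\IO_3$ of $\Out(F_3)\to\GL_3(\Z)$ has a basis indexed by the splittings $\Z^3=\Z\oplus\Z^2$. Bestvina, Bux and Margalit \cite{BBM} had shown that this homology group is not finitely generated. The idea of studying $\IO_3$ by comparing Outer space with Soul\'e's complex for $\SL_3(\Z)$ is due to Baker \cite{Baker}, who used the Jacobian map to analyze its first and second homology. We make a comparison of the same kind on the chain level. The connecting map in our exact sequence turns out to be detected by periods of modular forms, and the two exceptional classes in $H^2$ exist because there are no cusp forms of weight less than $12$.

Section~\ref{sec:review} collects the results we quote. In Section~\ref{sec:spine} we split the chains of $\IO_3$ into an even and an odd part, show that the even part has the homology of a point, and compute the odd part locally. The local calculations are put together in Section~\ref{sec:splittings}, and the connecting map is evaluated in Section~\ref{sec:periods}. Section~\ref{sec:calc} contains the main theorem, and Section~\ref{sec:implications} its consequences for hairy graphs and for $\lplus$.

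\section{Review of hairy graph homology and of $\SL_3(\Z)$}\label{sec:review}

We work over a field $\F$ of characteristic $0$. Everything is defined over $\mathbb Q$, so we are free to take $\F=\C$.

\subsection{Hairy graphs}
Let $V$ be a symplectic vector space. Write $\hairy_V^{n,s}$ for the complex of connected hairy Lie graphs of rank $n$ with $s$ hairs labeled by $V$, graded by the number of internal vertices \cite[\S2]{CKV2}. Such graphs have \emph{degree} $2n-2+s$. We put $H_{k,n}(\hairy_V)=\bigoplus_sH_k(\hairy_V^{n,s})$.

Let $\Gamma_{n,s}$ be the group of homotopy classes of self-homotopy equivalences of a rank $n$ graph fixing $s$ marked points. For $n\geq2$ there is an exact sequence
\begin{equation}\label{eq:extension}
1\to F_n^s\to\Gamma_{n,s}\to\Out(F_n)\to1,
\end{equation}
and by \cite[Theorem 11.1]{CKV1} and \cite[Theorem 8.2]{CHKV}
\begin{equation}\label{eq:hairyGamma}
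H_k(\hairy^{n,s}_V)\cong H^{2n-2+s-k}(\Gamma_{n,s})\otimes_{\Sym_s}(V^{\otimes s}\otimes\mathrm{sgn}).
\end{equation}
By \cite[\S3]{CKV2}, in a fixed degree and for $\dim V$ large, $H_k(\lplus_V)$ is obtained from $H_k(\hairy_V)$ by replacing each Schur functor $\SF\lambda V$ with the irreducible $\SP(V)$-module $\SF{\langle\lambda\rangle}V$.

\subsection{Coefficient modules}
Let $\Lambda=H^1(F_3;\Z)$, with basis $x_1,x_2,x_3$. Put $H=\Lambda\otimes\F$ and let $y_1,y_2,y_3$ be the dual basis of $H^\vee$. We write $\GL_3(\Z)=\GL(\Lambda)=G\times\{\pm1\}$ with $G=\SL_3(\Z)$. A $\GL_3(\Z)$-module is \emph{even} or \emph{odd} according as the central element $-1$ acts by $+1$ or $-1$.

The irreducible representation $M_{p,q}$ of $\SL_3$ with highest weight $(p,q)$ is the part of bidegree $(p,q)$ of
$$\F[x_1,x_2,x_3,y_1,y_2,y_3]/(x_1y_1+x_2y_2+x_3y_3);$$
see \cite[\S13]{FH}. It remains irreducible on the Zariski dense subgroup $G$. For $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ the module $\SF\lambda H$ has the parity of $|\lambda|$, and it restricts to $M_{p,q}$ with $p=\lambda_1-\lambda_2$ and $q=\lambda_2-\lambda_3$.

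For a representation $M$ of $\SL_3$, let $t_d(M)$ be the trace of an element with eigenvalues $1,e^{2\pi i/d},e^{-2\pi i/d}$. The description of $M_{p,q}$ above gives
\begin{equation}\label{eq:traces}
\sum_{p,q\ge0}t_d(M_{p,q})X^pY^q=\frac{1-XY}{\kappa_d(X)\kappa_d(Y)},\qquad \kappa_d(X)=(1-X)\bigl(1-2\cos(2\pi/d)X+X^2\bigr).
\end{equation}

\subsection{The cohomology of $\SL_3(\Z)$}
Let $\cS_w$ be the space of cusp forms of weight $w$ for $\SL_2(\Z)$. It is non-zero exactly when $w=12$ or $w$ is even and at least $16$.

\begin{theorem}[Bajpai, Harder, Horozov and Moya Giusti {\cite[\S6]{BHHM}}]\label{thm:BHHM}
The group $H^i(G;M_{p,q})$ vanishes for $i\ne2,3$, except that $H^0(G;M_{0,0})=\F$. Moreover
\begin{align*}
\dim H^2(G;M_{p,q})&=\dim\cS_{p+q+3}+a_{p,q}+c_{p,q},\\
\dim H^3(G;M_{p,q})&=\dim\cS_{p+2}+\dim\cS_{q+2}+b_{p,q}+c_{p,q}.
\end{align*}
Here $a_{p,q}=1$ if $pq=0$ and $p+q$ is odd, $b_{p,q}=1$ if $p$ and $q$ are both even and positive, and these numbers are $0$ otherwise. The number $c_{p,q}$ is the dimension of the inner (cuspidal) part, and it is $0$ unless $p=q$.
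\end{theorem}

We also use the formula for the Euler characteristic as a sum over torsion elements (\cite{Ho}, \cite[\S5]{BHHM}), which for a representation $M$ of $\SL_3$ reads
\begin{equation}\label{eq:chiG}
\chi(G;M)=\tfrac16\bigl(-t_2+3t_3+3t_4+t_6\bigr)(M).
\end{equation}

\subsection{The well-rounded retract}\label{sec:retract}
In what follows, sets of vectors of $\Lambda$ are taken up to the sign of each vector. A \emph{chamber} is a set $\{a,b,c,a-b,b-c,c-a\}$, where $a,b,c$ is a basis of $\Lambda$. A \emph{configuration} is a subset of a chamber which spans $\Lambda$. There are five $\GL_3(\Z)$-orbits of configurations. They are listed below, with $a,b,c$ a basis and $d=-a-b-c$. The last two columns count the bases and pyramids contained in each.
$$
\begin{array}{l|l|c|c|c}
\text{name}&\text{vectors}&\text{order of stabilizer}&\text{bases}&\text{pyramids}\\\hline
\text{basis}&a,b,c&48&1&0\\
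\text{pyramid with apex }a&a,b,c,b+c&24&3&1\\
\text{circuit}&a,b,c,d&48&4&0\\
\text{wall}&a,b,c,d,a+b&16&8&4\\
\text{chamber}&a,b,c,d,a+b,b+c&48&16&12
\end{array}
$$
A wall contains exactly one circuit. A circuit lies in exactly three walls, obtained by adding $a+b$, $a+c$ or $a+d$.

Let $\cQ$ be the cone of positive definite quadratic forms on $\Lambda\otimes\R$. Let $W\subset\cQ$ consist of the forms whose minimum on $\Lambda\setminus0$ is $1$ and whose minimal vectors span $\Lambda\otimes\R$. By work of Voronoi and Soul\'e \cite{So,Ash}, $W$ is a contractible complex of compact convex polytopes. It has one closed cell $W(\sigma)$ for each configuration $\sigma$, consisting of the forms for which all vectors of $\sigma$ are minimal. This cell has dimension $6-|\sigma|$, and its faces are the $W(\sigma')$ with $\sigma'\supseteq\sigma$.

\section{The spine of Outer space modulo the Torelli group}\label{sec:spine}

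\subsection{Labeled graphs}
A \emph{labeled graph} is a connected graph $X$ of rank three, with all vertices at least trivalent and no separating edges, together with an isomorphism $H^1(X;\Z)\cong\Lambda$. Since $\Aut(X)$ acts faithfully on $H^1(X)$, a labeled graph has no automorphisms.

The spine of reduced Outer space is contractible, and $\Out(F_3)$ acts on it with finite stabilizers \cite{CuV}. We give it its usual cubical structure \cite{HV} and let $C$ be the chain complex of its quotient by $\IO_3$. Thus $C$ has a generator $(X,\Phi)$ for each labeled graph $X$ and each forest $\Phi\subset X$. We write $\Phi$ as a wedge product of edges. The boundary is $\partial_C-\partial_R$, where $\partial_C$ is the alternating sum over collapsing an edge of $\Phi$ and $\partial_R$ the alternating sum over removing an edge from $\Phi$.

The complex $C$ consists of projective $\F[\GL_3(\Z)]$-modules and computes $H_*(\IO_3)$. It is the sum of its even and odd parts $C^+$ and $C^-$, and for an even or odd module $M$ we have respectively
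\begin{equation}\label{eq:hom}
H^*(\Out(F_3);M)=H^*\Hom_G(C^{\pm},M).
\end{equation}

The forests of $X$ are the independent sets of a matroid. The simplicial complex they form therefore has reduced homology only in the top dimension \cite{Bj}. Let $Z(X)$ be this homology, that is, the space of linear combinations of maximal trees killed by $\partial_R$. Then $Z=\bigoplus_XZ(X)$ is a subcomplex of $C$ with differential $\partial_C$. Filtering by the number of vertices of $X$ shows that $Z\to C$ is a quasi-isomorphism.

An oriented edge of $X$ defines a $1$-cochain, and hence a vector of $\Lambda$. These vectors form a configuration $\sigma(X)$, and we say that $X$ lies \emph{over} $\sigma(X)$. There are eight underlying graphs.
$$
\begin{array}{l|l|c|l|c|c}
\text{type}&\text{graph}&|\Aut|&\sigma(X)&\text{number}&\dim Z(X)\\\hline
\mathsf R&\text{rose}&48&\text{basis}&1&1\\
\mathsf R'&\text{two loops joined by a double edge}&16&\text{basis}&3&1\\
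\mathsf D&\text{theta with a loop at a vertex}&12&\text{pyramid}&2&2\\
\mathsf D'&\text{theta with a loop at the middle of an edge}&8&\text{pyramid}&3&2\\
\mathsf B&\text{two vertices joined by four edges}&48&\text{circuit}&1&3\\
\mathsf T&\text{triangle with two sides doubled}&8&\text{wall}&2&4\\
\mathsf T'&\text{square with two opposite sides doubled}&16&\text{wall}&1&4\\
\mathsf K&\text{complete graph on four vertices}&24&\text{chamber}&2&6
\end{array}
$$
The fifth column is the number of labeled graphs of the given type over a fixed configuration; it is the order of the stabilizer divided by $|\Aut|$. The last column is, up to sign, the reduced Euler characteristic of the complex of forests.

A set of edges is a forest if and only if the vectors of the remaining edges span $\Lambda$. In an unprimed graph the edges correspond bijectively to the elements of $\sigma(X)$, so an automorphism inducing $-1$ has to reverse every edge. Types $\mathsf R$ and $\mathsf B$ have such an automorphism, so $-1$ fixes all generators $(X,\Phi)$ of these types. Types $\mathsf D$, $\mathsf T$ and $\mathsf K$ do not, so $-1$ exchanges the two labeled graphs over a given configuration.

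A primed graph has exactly one pair of \emph{twin} edges $f,f'$ with the same vector. It has an involution inducing $-1$ which exchanges $f$ with $f'$ and reverses every other edge.

\begin{lemma}\label{lem:twins}
If $X$ is primed, then $-1$ acts on $Z(X)$ by $-1$. If $X$ has type $\mathsf D'$, then $X/f$ and $X/f'$ are the two graphs of type $\mathsf D$ over $\sigma(X)$, and the corresponding component of $\partial_C$ maps $Z(X)$ isomorphically onto the odd part of $Z(X/f)\oplus Z(X/f')$.
\end{lemma}
\begin{proof}
The edges outside a maximal tree give a basis of $\Lambda$, so every maximal tree contains $f$ or $f'$. Write $z\in Z(X)$ as
$$z=f\wedge z_1+f'\wedge z_2+f\wedge f'\wedge z_3,$$
where the $z_i$ involve neither twin. The terms of $\partial_Rz=0$ involving neither twin give $z_1+z_2=0$. Hence exchanging the twins negates $z$.

The graphs $X/f$ and $X/f'$ are exchanged by $-1$, so the odd part of $Z(X/f)\oplus Z(X/f')$ projects isomorphically to $Z(X/f)$. The component of $\partial_Cz$ in $Z(X/f)$ is $\pm(z_1+f'\wedge z_3)$, which determines $z$. Both spaces have dimension $2$.
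\end{proof}

\subsection{The even part}

\begin{proposition}\label{prop:even}
The complex $C^+$ is a projective resolution of $\F$ over $\F[G]$. Hence $H^*(\Out(F_3);M)\cong H^*(G;M)$ for every even module $M$.
\end{proposition}
\begin{proof}
The unprimed graphs span a subcomplex $C'\subset C$. By Lemma~\ref{lem:twins} the $\partial_R$-homology of $C/C'$ is odd, so $(C/C')^+$ is acyclic. The even part of $C'$ has one generator for each pair $\Phi\subset\sigma$ such that $\sigma$ and $\sigma\setminus\Phi$ are configurations. The interval $[\sigma\setminus\Phi,\sigma]$ is a cube in the geometric realization of the poset of configurations, and $\partial_C-\partial_R$ is the cubical boundary. This realization is the barycentric subdivision of $W$, which is contractible.
\end{proof}

\subsection{Symbols}
For a configuration $\sigma$, let $Z^-(\sigma)$ be the odd part of $\bigoplus_{\sigma(X)\subseteq\sigma}Z(X)$. This is a finite-dimensional subcomplex of $Z^-$. We will compute its homology using the Johnson homomorphism, which spares us from keeping track of signs.

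The Johnson homomorphism sends an automorphism $\varphi$ of $F_3$ acting trivially on homology to the map $g\mapsto\varphi(g)g^{-1}$, regarded as an element of $\Hom(H^\vee,\ext^2H^\vee)$. As a $G$-module this space is $H\otimes H$, and inner automorphisms go to antisymmetric tensors. We therefore get a $G$-map $H_1(\IO_3)\to S^2H$. Since $Z_0^-=0$, every odd $1$-chain is a cycle, and we obtain a $G$-map
$$J\colon Z_1^-\to S^2H$$
which vanishes on boundaries.

Let $X$ have type $\mathsf R'$, with loops carrying the vectors $a,b$ and twins carrying $c$. Collapsing either twin gives the same labeled rose, so the generator $(X,f)-(X,f')$ of $Z(X)$ is a loop in the quotient of the spine. The two maximal trees give free bases of $\pi_1(X)$ of the form $(g_a,g_b,g_c)$ and $(g_cg_ag_c^{-1},g_b,g_c)$, dual to $a,b,c$. The automorphism relating them has Johnson image $\pm a\otimes(g_c\wedge g_a)=\pm a\otimes b$. Hence there is a unique generator
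$$\sy abc\in Z(X)\qquad\text{with}\qquad J\sy abc=ab.$$
We call it a \emph{symbol}. It is symmetric in $a$ and $b$, changes sign with $a$ or $b$, and does not depend on the sign of $c$.

\begin{lemma}\label{lem:relations}
The space $H_1(Z^-(\sigma))$ is spanned by the symbols of the bases contained in $\sigma$. If $\sigma$ contains the pyramid $\{a,b,c,b+c\}$, then in this space
\begin{align}
\sy abc&=\sy ab{b+c},\tag{R1}\\
\sy a{b+c}b&=\sy abc+\sy acb.\tag{R2}
\end{align}
\end{lemma}
\begin{proof}
The odd $1$-chains come from graphs of types $\mathsf R'$ and $\mathsf D$. Write a pyramid as $\{a,b_0,b_1,b_2\}$ with $b_0+b_1+b_2=0$. Let $X_i$ be the graph of type $\mathsf D'$ over it whose twins carry $b_i$. Then $Z(X_i)$ has the basis
$$z_{ij}=f\wedge f'+f'\wedge b_j+b_j\wedge f\qquad(j\ne i).$$
Let $k$ be the third index. Collapsing $b_j$ turns $b_k$ into a loop, so
$$\partial_Cz_{ij}=\pm\sy a{b_k}{b_i}+(\text{terms of type }\mathsf D).$$
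By Lemma~\ref{lem:twins}, the terms of type $\mathsf D$ fill out the two-dimensional space of odd chains of type $\mathsf D$ over the pyramid. This proves that the symbols span.

It also shows that the combinations of the six $z_{ij}$ whose boundary has no terms of type $\mathsf D$ form a space of dimension $4$. The six symbols $\sy a{b_k}{b_i}$ belong to different graphs, so $\partial_C$ embeds this space in their span, and the image lies in $\ker J$. But $J$ has rank $2$ on the span of these six symbols. Hence every combination of them which is killed by $J$ is a boundary. Both (R1) and (R2) are such combinations.
\end{proof}

\subsection{The odd part over a configuration}
Let $\cF(\sigma)\subseteq S^2H$ be the span of the products $ab$ of two different elements of $\sigma$. It has dimension $3$ for a basis and $5$ for a pyramid. It is all of $S^2H$ if $\sigma$ contains a circuit, because then $a^2=-a(b+c+d)$. Any two elements of $\sigma$ lie in a basis contained in $\sigma$, so by Lemma~\ref{lem:relations} there is an exact sequence
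$$0\to\cN(\sigma)\to H_1(Z^-(\sigma))\xrightarrow{\ J\ }\cF(\sigma)\to0,$$
which defines $\cN(\sigma)$. Given a circuit $\{a,b,c,d\}$, put $\delta_{ab}=\sy abc-\sy abd$, and similarly for the other five pairs.

\begin{proposition}\label{prop:local}
The homology of $Z^-(\sigma)$ is concentrated in dimension $1$. Furthermore:
\begin{enumerate}
\item If $\sigma$ is a basis, a pyramid or a chamber, then $\cN(\sigma)=0$.
\item If $\sigma$ is a circuit, then the six classes $\delta$ form a basis of $\cN(\sigma)$.
\item If $\sigma$ is the wall $\{a,b,c,d,a+b\}$, then $\delta_{ab}$ and $\delta_{cd}$ form a basis of $\cN(\sigma)$, and the other four classes $\delta$ vanish.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $\beta_i=\dim H_i(Z^-(\sigma))$. We have $\beta_0=0$. There are no chains above dimension $3$, so $H_3(Z^-(\sigma))$ embeds in $H_3(\IO_3)$. This vanishes because $\IO_3$ has cohomological dimension $2$ \cite{BBM}. Thus $\beta_3=0$.

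By the table of graphs and Lemma~\ref{lem:twins}, the odd chains of $Z$ lying over a single configuration are as follows. A basis contributes $\F^3$ in dimension $1$. A pyramid contributes $\F^2$ in dimension $1$ and $\F^6$ in dimension $2$. A circuit contributes nothing. A wall contributes $\F^4$ in each of dimensions $2$ and $3$, and a chamber $\F^6$ in dimension $3$. The counts in Section~\ref{sec:retract} now give
$$\beta_1-\beta_2=3,\ 5,\ 12,\ 8,\ 6$$
for a basis, pyramid, circuit, wall and chamber respectively. In each case we will span $H_1$ by this many symbols. It then follows that $\beta_2=0$ and that those symbols are a basis, and (1)--(3) follow by comparing with $\dim\cF(\sigma)=3,5,6,6,6$.

A basis has $3$ symbols and a circuit has $12$. For the other cases, note that by (R1) and symmetry the third entry of a symbol may be changed by adding or subtracting either of the first two, provided the result stays in $\sigma$. We write $\langle a,b\rangle$ for the class of $\sy abc$ when it does not depend on $c$.

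In a pyramid (R1) leaves one symbol for each of the six pairs, and (R2) eliminates one of these.

Consider the wall with $e=a+b=-c-d$. For the pair $a,e$ the third entry is $c$ or $d$, and these are related by (R1). For the pair $a,c$ it is $b$, $e$ or $d$, and (R1) relates both $b$ and $d$ to $e$. By symmetry the third entry matters only for the pairs $a,b$ and $c,d$. In particular $\delta_{ac}=\delta_{ad}=\delta_{bc}=\delta_{bd}=0$. By (R2) we have $\langle c,e\rangle=\langle c,a\rangle+\langle c,b\rangle$, and the other three pairs containing $e$ are eliminated in the same way. There remain $\langle a,c\rangle$, $\langle a,d\rangle$, $\langle b,c\rangle$, $\langle b,d\rangle$ and two symbols for each of the pairs $a,b$ and $c,d$, which makes $8$.

Finally consider the chamber with $e=a+b$ and $e'=b+c$. Apply the previous paragraph to the two walls obtained by omitting $e$ or $e'$. All six classes $\delta$ vanish, so the symbols from these walls lie in the span of six symbols. The bases in neither wall are $\{e,e',v\}$ with $v\in\{a,b,c,d\}$. These are permuted transitively by the symmetries of the situation, so take $v=b$. Then (R1) gives $\sy be{e'}=\sy bec$ and $\sy b{e'}e=\sy b{e'}a$, while (R2) gives $\sy e{e'}b=\sy ebc+\sy ecb$. So these bases contribute nothing new.
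\end{proof}

\section{From graphs to splittings}\label{sec:splittings}

\subsection{Coefficient systems on $W$}
A functor $A$ from the poset of configurations to vector spaces is a coefficient system on $W$. Its chain complex $C_*(W;A)$ has a copy of $A(\sigma)$ for each oriented cell $W(\sigma)$, and the boundary uses the maps $A(\sigma)\to A(\sigma')$ for $\sigma\subset\sigma'$. All our systems are $G$-equivariant. Their chain groups are projective $\F[G]$-modules, since cell stabilizers are finite.

\begin{proposition}\label{prop:global}
As a complex of $\F[G]$-modules, $C^-$ is chain homotopy equivalent to $C_{*-1}(W;\cF)$.
\end{proposition}
\begin{proof}
Let $T$ be the total complex of $C_*(W;Z^-(\cdot))$. A chain of $Z^-$ lying over the configuration $\tau$ belongs to $Z^-(\sigma)$ exactly when $W(\sigma)$ is a face of the polytope $W(\tau)$. Since this polytope is contractible, the augmentation $T\to Z^-$ is a quasi-isomorphism.

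The map $J$ defines a chain map $T\to C_{*-1}(W;\cF)$. By Proposition~\ref{prop:local}, it is a quasi-isomorphism provided that $C_*(W;\cN)$ is acyclic. That complex is supported on circuits and walls. Each wall contains one circuit, so the complex is the direct sum over circuits $\tau=\{a,b,c,d\}$ of the maps
$$\cN(\tau)\to\cN(\tau\cup\{a+b\})\oplus\cN(\tau\cup\{a+c\})\oplus\cN(\tau\cup\{a+d\}).$$
These are isomorphisms by parts (2) and (3) of Proposition~\ref{prop:local}. Finally, a quasi-isomorphism of bounded complexes of projectives is a homotopy equivalence.
\end{proof}

\subsection{Splittings}
A \emph{splitting} $\alpha$ is a decomposition $\Lambda=\Z a\oplus\Pi$ with $\Pi$ of rank two. The group $G$ acts transitively on splittings. Let $L\cong\GL_2(\Z)$ be the stabilizer of
$$\alpha_1\colon\quad\Lambda=\Z x_1\oplus\langle x_2,x_3\rangle,$$
and let $\epsilon\colon L\to\{\pm1\}$ be the determinant on $\langle x_2,x_3\rangle$. Note that $gx_1=\epsilon(g)x_1$ for $g\in L$.

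Let $\cQ_\alpha\subset\cQ$ be the set of forms for which $a$ is orthogonal to $\Pi$. It is a linear slice of codimension two. The $\cQ_\alpha$ form a locally finite family, being the fixed sets of distinct involutions in $\GL_3(\Z)$. The normal space of $\cQ_{\alpha_1}$ is dual to $x_1\otimes\langle x_2,x_3\rangle$, so $L$ acts on its orientations through $\epsilon$.

Call a configuration \emph{adapted} to $\alpha$ if it is contained in $\{a\}\cup\Pi$. A basis is adapted to three splittings, a pyramid to one, and the other configurations to none. The cells of the configurations which are not adapted to $\alpha$ form a subcomplex $W^\alpha\subset W$.

\begin{lemma}\label{lem:thom}
We have $W^\alpha\subset\cQ\setminus\cQ_\alpha$, and the map $H_*(W,W^\alpha)\to H_*(\cQ,\cQ\setminus\cQ_\alpha)$ is an isomorphism. In particular $C_{*+2}(W,W^{\alpha_1})$ is a projective resolution of $\epsilon$ over $\F[L]$.
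\end{lemma}
\begin{proof}
A minimal vector of a form in $\cQ_\alpha$ lies in $\Z a$ or in $\Pi$, which gives the inclusion. The cells of $W$ outside $W^\alpha$ are a $2$-cell for each Farey triangle $\{b,c,b+c\}$ of $\Pi$ and a $3$-cell for each basis $\{b,c\}$ of $\Pi$. The relative boundary of the $3$-cell consists of the two $2$-cells given by $b+c$ and $b-c$. So $C_*(W,W^\alpha)$ is the chain complex of the tree dual to the Farey tessellation, shifted by two. Its homology is $\F$ in dimension $2$, generated by any of the $2$-cells.

Such a cell lies in the affine plane of forms which have value $1$ on $a$, $b$, $c$ and $b+c$. This plane meets $\cQ_\alpha$ transversely in one point. The point is interior to the cell, since it has no other minimal vectors. Hence the cell also generates $H_*(\cQ,\cQ\setminus\cQ_\alpha)$.
\end{proof}

Let $N$ be a $G$-module and suppose that $w\in N$ satisfies $gw=\epsilon(g)w$ for all $g\in L$. Fix a co-orientation of $\cQ_{\alpha_1}$. Then
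$$\sum_{g\in G/L}g\cQ_{\alpha_1}\otimes gw$$
is a $G$-invariant locally finite cycle of codimension two in $\cQ$. We denote its Poincar\'e dual by $[w]\in H^2(G;N)$. This class is natural in $N$.

\begin{theorem}\label{thm:sequence}
The modules $H_1(\IO_3)$ and $H_2(\IO_3)$ are odd, and as $G$-modules
$$H_1(\IO_3)\cong S^2H,\qquad H_2(\IO_3)\cong\Ind_L^G\epsilon.$$
For every odd module $M$ there is a long exact sequence
$$\cdots\to H^{j-2}(L;M\otimes\epsilon)\xrightarrow{\ \gamma\ }H^j(G;S^2H^\vee\otimes M)\to H^{j+1}(\Out(F_3);M)\to H^{j-1}(L;M\otimes\epsilon)\to\cdots$$
in which $\gamma(v)=[y_1^2\otimes v]$ for $j=2$.
\end{theorem}

The statement about $H_1(\IO_3)$ is classical, and is included because it comes out of the same argument.

\begin{proof}
For a splitting $\alpha$, let $\pm y_\alpha$ be the primitive covector vanishing on $\Pi$. Its square is a linear functional on $S^2H$. If $\sigma$ is adapted to $\alpha$ then $y_\alpha^2$ kills $\cF(\sigma)$. For a fixed $\sigma$ these functionals are independent, and their number ($3$, $1$ or $0$) equals the codimension of $\cF(\sigma)$. We therefore have an exact sequence of complexes of projective $\F[G]$-modules
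$$0\to C_*(W;\cF)\to C_*(W)\otimes S^2H\to\bigoplus_\alpha C_*(W,W^\alpha)\to0,$$
where the $\alpha$-component of the last map is the quotient map tensored with $y_\alpha^2$.

The middle complex resolves $S^2H$. By Lemma~\ref{lem:thom} the right-hand complex resolves $\Ind_L^G\epsilon$, shifted by two. The homology sequence, together with Propositions~\ref{prop:even} and~\ref{prop:global}, gives the homology of $\IO_3$. Applying $\Hom_G(-,M)$ and using \eqref{eq:hom} and Shapiro's lemma gives the long exact sequence. By Lemma~\ref{lem:thom} the generator of $H^2(W,W^\alpha)$ is the restriction of the Thom class of $\cQ_\alpha$, which gives the formula for $\gamma$.
\end{proof}

\section{The connecting map and periods of modular forms}\label{sec:periods}

By the branching rule from $\SL_3$ to $\SL_2$, the vectors of $M_{p,q}$ fixed by $\SL_2(\Z)\subset L$ form a line. It is spanned by
$$v_{p,q}=x_1^py_1^q,$$
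on which $L$ acts through $\epsilon^{p+q}$. Hence $H^0(L;M_{p,q}\otimes\epsilon)$ is zero if $p+q$ is even, and is spanned by $v_{p,q}$ if $p+q$ is odd. In this section we decide when $\gamma(v_{p,q})=0$.

\subsection{The classes $[v_{m,n}]$}
We detect these classes by restricting them to a maximal parabolic subgroup, as is usual in Harder's theory of Eisenstein cohomology (see \cite{BHHM}).

\begin{proposition}\label{prop:period}
Let $m+n$ be odd. Then $[v_{m,n}]\in H^2(G;M_{m,n})$ is non-zero if and only if $mn=0$ or $\cS_{m+n+3}\ne0$.
\end{proposition}
\begin{proof}
If neither condition holds then $H^2(G;M_{m,n})=0$ by Theorem~\ref{thm:BHHM}. For the converse take $\F=\C$. Inverse transpose on $G$, together with inversion of matrices on $\cQ$, preserves $L$ and $\cQ_{\alpha_1}$ and exchanges $x_i$ with $y_i$. So we may assume $m<n$. Put $r=m+n+1$, a positive even integer.

\emph{Step 1: a slice near the boundary.}
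Let $\Pi_0=\langle x_1,x_2\rangle$. Let $P\subset G$ be the group of elements $(A,b)$ which act on $\Pi_0$ by $A\in\SL_2(\Z)$ and send $x_3$ to $x_3+b$, with $b\in\Pi_0$. Let $\HH$ be the space of positive definite forms of determinant one on $\Pi_0\otimes\R$. The group $P$ acts properly on the contractible $4$-manifold
$$Y=\HH\times(\Pi_0\otimes\R),\qquad (A,b)(Q_0,u)=(Q_0\circ A^{-1},Au+b),$$
and preserves its orientation. Choose a smooth $\SL_2(\Z)$-invariant function $\rho$ on $\HH$ so large that $\Pi_0$ is generated by its vectors with $Q_0<\rho(Q_0)$. Define a $P$-equivariant map $\iota\colon Y\to\cQ$ by
$$\iota(Q_0,u)(\xi+tx_3)=Q_0(\xi-tu)+t^2\rho(Q_0),\qquad \xi\in\Pi_0\otimes\R,\ t\in\R.$$

Suppose that the splitting $\Z a\oplus\Pi$ is orthogonal for $Q=\iota(Q_0,u)$. The vectors of $\Lambda$ with $Q<\rho(Q_0)$ generate $\Pi_0$, and this set of vectors is preserved by the two orthogonal projections. Therefore $\Pi_0=(\Pi_0\cap\Z a)\oplus(\Pi_0\cap\Pi)$. If the first summand is zero, then the splitting is in the $P$-orbit of $\alpha_3\colon\Lambda=\Z x_3\oplus\Pi_0$. Otherwise $a\in\Pi_0$, and the splitting is in the $P$-orbit of $\alpha_1$.

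Write $u=u_1x_1+u_2x_2$. The associated bilinear forms satisfy $Q(x_1,x_2)=Q_0(x_1,x_2)$ and $Q(x_i,x_3)=-Q_0(x_i,u)$ for $i=1,2$. It follows that $\iota$ is transverse to $\cQ_{\alpha_3}$ and $\cQ_{\alpha_1}$, with preimages
$$Y_3=\{u=0\},\qquad Y_1=\{Q_0\in\ell,\ u_1=0\},$$
where $\ell\subset\HH$ is the geodesic of diagonal forms. So the restriction of $[v_{m,n}]$ to $P$ is Poincar\'e dual to a locally finite cycle in the orbifold $P\backslash Y$ with two components. One is carried by $Y_3$, and the other by $Y_1$ with coefficient $v_{m,n}$. It suffices to find a closed, compactly supported $2$-form on $P\backslash Y$, with coefficients in $M_{m,n}^\vee$, whose integral over this cycle is not zero.

\emph{Step 2: a test form.}
Let $S^r$ be the space of homogeneous polynomials of degree $r$ in $x_1,x_2$. For $F=F(x_1,x_2,x_3;y_1,y_2,y_3)\in M_{m,n}$ define an $S^r$-valued $1$-form on $Y$ by
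$$\theta(F)=F(x_1,x_2,-u;\,x_2,-x_1,0)\,du,\qquad du=x_1du_1+x_2du_2.$$
This is well defined, because the substitution kills $\sum x_iy_i$. It is closed, because it is a polynomial in $u$ times $du$. The substitution $y_1\mapsto x_2$, $y_2\mapsto-x_1$ commutes with $\SL_2$, so $g^*\theta(gF)=A\,\theta(F)$ for $g=(A,b)\in P$.

Let $\omega$ be a closed $\SL_2(\Z)$-invariant $1$-form on $\HH$ with values in $(S^r)^\vee$, whose support is compact modulo $\SL_2(\Z)$. Pairing the coefficients, we get a closed $P$-invariant $2$-form $\Omega(F)=\omega\wedge\theta(F)$ whose support is compact modulo $P$. It vanishes on $Y_3$. On $Y_1$ we have $\theta(v_{m,n})=x_1^mx_2^{n+1}du_2$. The stabilizer of $\alpha_1$ in $P$ consists of the elements $(\pm1,b)$ with $b\in\Z x_2$, and has the fundamental domain $0\le u_2\le\frac12$ in $Y_1$. The integral of $\Omega$ over our cycle is therefore
$$\pm\tfrac12I(\omega),\qquad\text{where}\quad I(\omega)=\int_\ell\omega(x_1^mx_2^{n+1}).$$

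\emph{Step 3: the choice of $\omega$.}
Identify $\HH$ with the upper half plane by sending $z$ to the form $\xi_1x_1+\xi_2x_2\mapsto|\xi_1z+\xi_2|^2/\operatorname{Im}z$. Then $\ell$ is the imaginary axis. Let $\eta$ be a smooth function of $\operatorname{Im}z$ which is $0$ below $2$ and $1$ above $3$. If $\psi\colon\HH\to(S^r)^\vee$ is invariant under the stabilizer of the cusp $\infty$, let $\widehat\psi$ be the sum of the translates of $\eta\psi$, one for each cusp.

Suppose first that $m=0$. Let $\psi$ be the constant functional which takes the coefficient of $x_1^r$, and put $\omega=d\widehat\psi$. Along $\ell$, the functional $\widehat\psi$ is the coefficient of $x_1^r$ near $\infty$ and the coefficient of $x_2^r$ near $0$. Since $x_1^mx_2^{n+1}=x_2^r$, we get $I(\omega)=\pm1$.

Now suppose that $\cS_{r+2}\neq0$, and let $f\in\cS_{r+2}$ be a Hecke eigenform. The form $\omega_f(R)=f(z)R(z,1)\,dz$, for $R\in S^r$, is closed and invariant. Put $\psi(z)=\int_{i\infty}^z\omega_f$ and $\omega=\omega_f-d\widehat\psi$. Then $\omega$ has compact support modulo $\SL_2(\Z)$. Since $\widehat\psi$ tends to zero at both ends of $\ell$,
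$$I(\omega)=\pm\int_0^{i\infty}f(z)z^m\,dz.$$
This is a non-zero multiple of $L(f,m+1)$, and hence of $L(f,n+2)$ by the functional equation. As $m<n$, we have $n+2\ge\frac{r+2}2+1$. The Euler product converges absolutely there, so $I(\omega)\ne0$.
\end{proof}

\subsection{The kernel of $\gamma$}

\begin{lemma}\label{lem:CG}
The non-zero components of $y_1^2\otimes v_{p,q}$ in the irreducible summands of $S^2H^\vee\otimes M_{p,q}$ are multiples of $v_{p-i,\,q+2-i}$, one for each $i$ with $0\le i\le\min(p,2)$.
\end{lemma}
\begin{proof}
By Pieri's rule the tensor product is multiplicity free, and each summand $M_{m,n}$ has
$$(m-p,n-q)\in\{(0,2),\,(-1,1),\,(-2,0),\,(1,0),\,(0,-1),\,(2,-2)\}.$$
The component in $M_{m,n}$ is fixed by $\SL_2$, so it is a multiple of $v_{m,n}$. Comparing the eigenvalues of $\mathrm{diag}(t^2,t^{-1},t^{-1})$ shows that it vanishes unless $m-n=p-q-2$. This leaves the first three cases.

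To see that these occur we use two equivariant maps, from $H^\vee\otimes M_{m,n}$ to $M_{m,n+1}$ and to $M_{m-1,n}$. They send $y_j\otimes F$ to
$$y_jF\qquad\text{and}\qquad\frac{\partial F}{\partial x_j}-\frac{y_j}{m+n+1}\sum_k\frac{\partial^2F}{\partial x_k\partial y_k}$$
respectively. The second is well defined because on $F=(\sum x_ky_k)F'$ each of its two terms is congruent to $y_jF'$. These maps take $y_1\otimes v_{m,n}$ to $v_{m,n+1}$ and to $\frac{m(m+1)}{m+n+1}v_{m-1,n}$. Applying the second $i$ times and the first $2-i$ times takes $y_1\otimes y_1\otimes v_{p,q}$ to a non-zero multiple of $v_{p-i,q+2-i}$.
\end{proof}

\begin{corollary}\label{cor:kernel}
Let $p+q$ be odd. Then $\gamma(v_{p,q})=0$ if and only if $(p,q)$ is $(3,2)$ or $(4,1)$.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:CG}, $\gamma(v_{p,q})=0$ if and only if $[v_{p-i,q+2-i}]=0$ for all $i\le\min(p,2)$. We apply Proposition~\ref{prop:period}. If $p\le2$, the class with $i=p$ is non-zero. If $p\geq3$ and $q=0$, the class with $i=2$ is non-zero. If $p\ge3$ and $q\ge1$, the three classes vanish exactly when
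$$\cS_{p+q+1}=\cS_{p+q+3}=\cS_{p+q+5}=0.$$
This holds for $p+q=5$. It fails for $p+q=7$ and $9$ because $\cS_{12}\ne0$, and it fails for $p+q\ge11$ because then $\cS_{p+q+5}\ne0$.
\end{proof}

\section{Calculations for $\Out(F_3)$}\label{sec:calc}

With $\kappa_d$ as in \eqref{eq:traces}, put $K_d=\kappa_d(X)\kappa_d(Y)$ and define numbers $E(p,q)$ by
$$\sum_{p,q\ge0}E(p,q)X^pY^q=\frac{1-XY}{24}\left(\frac1{K_1}+\frac5{K_2}-\frac4{K_3}-\frac6{K_4}+\frac4{K_6}\right).$$
Equivalently, $E(p,q)=\frac1{24}(t_1+5t_2-4t_3-6t_4+4t_6)(M_{p,q})$.

\begin{theorem}\label{thm:main}
Let $\lambda=(\lambda_1,\lambda_2,\lambda_3)$ be a partition, let $p=\lambda_1-\lambda_2$ and $q=\lambda_2-\lambda_3$, and put $h^i(\lambda)=\dim H^i(\Out(F_3);\SF\lambda H)$.
\begin{enumerate}
\item If $|\lambda|$ is even, then $h^i(\lambda)=\dim H^i(\SL_3(\Z);M_{p,q})$ for all $i$. These numbers are given by Theorem~\ref{thm:BHHM}.
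\item If $|\lambda|$ is odd, then $h^i(\lambda)=0$ for $i\ne1,2,3$, and
$$h^1(\lambda)=\begin{cases}1&(p,q)=(2,0)\\0&\text{otherwise,}\end{cases}\qquad
h^2(\lambda)=\begin{cases}1&(p,q)=(3,2)\text{ or }(4,1)\\0&\text{otherwise,}\end{cases}$$
$$h^3(\lambda)=E(p,q)-h^1(\lambda)+h^2(\lambda).$$
\end{enumerate}
\end{theorem}
\begin{proof}
Part (1) follows from Proposition~\ref{prop:even}. For part (2) apply Theorem~\ref{thm:sequence} to $M=\SF\lambda H$. It gives $h^0=0$ and $H^1(\Out(F_3);M)=\Hom_G(S^2H,M_{p,q})$, which determines $h^1$. By Theorem~\ref{thm:BHHM} we have $H^1(G;S^2H^\vee\otimes M)=0$. So $H^2(\Out(F_3);M)$ is the kernel of $\gamma$ on $H^0(L;M\otimes\epsilon)$, and Corollary~\ref{cor:kernel} determines $h^2$. Since $C$ has dimension $3$, it remains to find the Euler characteristic.

The group $L$ is the amalgam of dihedral groups of orders $8$ and $12$ over one of order $4$. Their reflections have $\epsilon=-1$ and act on $\Lambda$ with eigenvalues $1,-1,-1$. Writing $t_d=t_d(M)$ and averaging characters, we get
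\begin{align*}
\chi(L;M\otimes\epsilon)&=\tfrac18(t_1-3t_2+2t_4)+\tfrac1{12}(t_1-5t_2+2t_3+2t_6)-\tfrac14(t_1-t_2)\\
&=\tfrac1{24}(-t_1-13t_2+4t_3+6t_4+4t_6).
\end{align*}
The traces $t_2,t_3,t_4,t_6$ of $S^2H^\vee$ are $2,0,0,2$, so \eqref{eq:chiG} gives $\chi(G;S^2H^\vee\otimes M)=\frac13(t_6-t_2)$. By the exact sequence,
$$-h^1+h^2-h^3=\chi(L;M\otimes\epsilon)-\chi(G;S^2H^\vee\otimes M)=-E(p,q).\qedhere$$
\end{proof}

The function $E$ is symmetric in $p$ and $q$. Here are its first values.
$$
\begin{array}{c|ccccccccc}
q\backslash p&0&1&2&3&4&5&6&7&8\\\hline
0&0&0&1&0&1&0&2&1&3\\
1&0&1&1&1&1&2&3&4&4\\
2&1&1&2&1&3&3&6&5&8\\
3&0&1&1&2&3&5&6&8&9\\
4&1&1&3&3&6&6&10&10&14
\end{array}
$$

\begin{corollary}\label{cor:positive}
If $|\lambda|$ is odd, then $h^3(\lambda)=\frac1{48}(p+1)(q+1)(p+q+2)+O(p+q+1)$. It vanishes exactly when $(p,q)$ is one of
$$(0,0),\ (1,0),\ (2,0),\ (3,0),\ (5,0),\ (0,1),\ (0,3),\ (0,5).$$
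\end{corollary}
\begin{proof}
Expanding \eqref{eq:traces} gives $t_1=\frac12(p+1)(q+1)(p+q+2)$ and $|t_3|,|t_4|\le1$, $|t_6|\le4$. According to the parities of $p$ and $q$, the number $2t_2$ is $p+q+2$, $-(p+1)$, $-(q+1)$ or $0$. This gives the estimate. For $p\ge q$ it also gives
$$24E(p,q)\ge\tfrac12(p+1)\bigl((q+1)(p+q+2)-5\bigr)-26,$$
which is positive if $p\ge9$ or $q\ge5$. The remaining cases are in the table.
\end{proof}

\section{Homology classes for hairy graphs and symplectic derivations}\label{sec:implications}

We now return to hairy graphs. Let $P_\lambda$ be the irreducible representation of $\Sym_{|\lambda|}$ associated to $\lambda$, and let $\lambda'$ be the transposed partition. The sums below run over $0\le i\le3$ and over partitions with at most three parts. The multiplicities $h^i(\lambda)$ are those of Theorem~\ref{thm:main}, and negative exterior powers are zero.

\begin{theorem}\label{thm:hairy}
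For all $j$ and $s$ there is an isomorphism of $\Sym_s$-modules
$$H^j(\Gamma_{3,s})\cong\bigoplus_{i+|\lambda|=j,\ |\lambda|\le s}\left(\Ind_{\Sym_{|\lambda|}\times\Sym_{s-|\lambda|}}^{\Sym_s}P_{\lambda'}\otimes\F\right)^{\oplus h^i(\lambda)}.$$
For all $k$ the rank three hairy graph homology of the Lie operad is
$$H_{k,3}(\hairy_V)\cong\bigoplus_{i,\lambda}\left(\SF\lambda V\otimes\ext^{k+i-4}V\right)^{\oplus h^i(\lambda)},$$
where the summand indexed by $(i,\lambda)$ has degree $|\lambda|+k+i$.
\end{theorem}
\begin{proof}
As in the rank two calculation of \cite{CHKV}, we use the spectral sequence of \eqref{eq:extension}. We first check that it degenerates. Let $R$ be a projective resolution of $\F$ over $\F[\Aut(F_3)]$, and let $D$ be its complex of coinvariants under the inner automorphisms. This is a complex of $\Out(F_3)$-modules with homology $\F$ in dimension $0$ and $H^\vee$ in dimension $1$. The only obstruction to $D$ being quasi-isomorphic to its homology lies in $H^2(\Out(F_3);H^\vee)$. This group vanishes by Theorem~\ref{thm:main}, since $H^\vee\cong\SF{(2,2,1)}H$.

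By \eqref{eq:extension}, the $s$ forgetful maps $\Gamma_{3,s}\to\Gamma_{3,1}=\Aut(F_3)$ identify $\Gamma_{3,s}$ with the $s$-fold fiber product of $\Aut(F_3)$ over $\Out(F_3)$. For $s\geq1$ it follows that $R^{\otimes s}$ is a projective resolution for $\Gamma_{3,s}$, with $F_3^s$-coinvariants $D^{\otimes s}$. So $H_*(\Gamma_{3,s})$ is the hyperhomology of $\Out(F_3)$ with coefficients in $D^{\otimes s}$, a complex quasi-isomorphic to its homology. Hence the spectral sequence degenerates.

The spectral sequence is $\Sym_s$-equivariant, so
$$H^j(\Gamma_{3,s})\cong\bigoplus_{i+m=j}H^i(\Out(F_3);H^m(F_3^s)).$$
By the K\"unneth formula, $H^m(F_3^s)$ is induced from the $\Sym_m\times\Sym_{s-m}$-module $(H^{\otimes m}\otimes\mathrm{sgn})\otimes\F$. By Schur--Weyl duality $H^{\otimes m}\otimes\mathrm{sgn}=\bigoplus_{|\lambda|=m}\SF\lambda H\otimes P_{\lambda'}$. This gives the first formula.

Tensoring the summand indexed by $(i,\lambda)$ with $V^{\otimes s}\otimes\mathrm{sgn}$ over $\Sym_s$ gives $\SF\lambda V\otimes\ext^{s-|\lambda|}V$. By \eqref{eq:hairyGamma} this contributes to $H_{k,3}$ when $4+s-k=i+|\lambda|$, which gives the second formula.
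\end{proof}

For instance, $\Gamma_{3,7}$ has Betti numbers $1,21,336,294,77,126$ in dimensions $0,4,6,8,9,10$, and no other cohomology.

By the theorem of \cite{CKV2} recalled in Section~\ref{sec:review}, each Schur functor in $H_{k,3}(\hairy_V)$ gives an irreducible symplectic summand of $H_k(\lplus_V)$. When $k=1$ only $i=3$ contributes, and we obtain the following.

\begin{corollary}\label{cor:ab}
For $\dim V$ large compared to $d$, the rank three part of the abelianization of $\lplus_V$ in degree $d$ is
$$\bigoplus_{|\lambda|=d-4}\bigl(\SF{\langle\lambda\rangle}V\bigr)^{\oplus h^3(\lambda)}.$$
If $d$ is odd, every partition of $d-4$ with at most three parts occurs, apart from those excluded in Corollary~\ref{cor:positive}.
\end{corollary}

\begin{example}
Writing $[\lambda]$ for $\SF{\langle\lambda\rangle}V$, the first non-zero odd degrees are as follows.
$$
\begin{array}{c|l}
d&\\\hline
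7&[2,1]\\
9&[4,1]\oplus[3,2]\\
11&[7]\oplus2[6,1]\oplus2[5,2]\oplus[5,1,1]\oplus[4,3]\oplus[4,2,1]\oplus[3,3,1]\\
13&[9]\oplus4[8,1]\oplus3[7,2]\oplus2[7,1,1]\oplus2[6,3]\oplus2[6,2,1]\oplus[5,4]\oplus2[5,3,1]\oplus[4,3,2]
\end{array}
$$
The first three rows agree with the computer calculations listed in the introduction to the arXiv version of \cite{C}, except that $[4,2,1]$ and $[3,3,1]$ are absent from that list. These two summands are forced by the Euler characteristic, which is $-1$ in both cases while $h^1=0$. Note also that Conant finds $[5,2]$ with multiplicity $2$, whereas $E(3,2)=1$. This confirms the first of the two exceptional classes in $H^2$ independently.
\end{example}

The only numbers in Theorem~\ref{thm:hairy} for which no formula is known are the cuspidal dimensions $c_{p,p}$. Ash and Pollack \cite{AP} conjecture that all of this cuspidal cohomology comes from symmetric squares, so that $c_{p,p}=\dim\cS_{p+2}$. It would also be interesting to know what becomes of the two exceptional families in $H^2$ under the assembly map of \cite{CKV2}.

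\end{document}
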